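\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\cl}{\mathcal L}
\newcommand{\cf}{\mathcal F}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Attractors for the weakly damped KP equations]
{Finite dimensional attractors for the weakly damped Kadomtsev-Petviashvili equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the KP-I and KP-II equations on the plane, with a damping term $\ga u$ and a time independent force. For KP-I, we prove that a global attractor exists in the energy space, for every $\ga>0$ and every force of finite energy. Its fractal dimension is finite and is bounded by a polynomial in $\ga$, $1/\ga$ and the norm of the force. Its elements have three more derivatives in $x$ than a general function of finite energy, and this gain is optimal. For KP-II, we construct a strongly compact attractor of finite dimension in $L^2(\R^2)$. Neither smallness nor weighted decay of the force is required.
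\end{abstract}

\maketitle

\section{Introduction}

Kadomtsev and Petviashvili, \cite{KP}, introduced the equations
$$
u_t+u_{xxx}\mp\p_x^{-1}u_{yy}+uu_x=0
$$
in order to decide whether the solitary waves of the Korteweg-de Vries equation survive slow transverse modulations. They have since become the standard two dimensional models for long, weakly nonlinear waves with a preferred direction of propagation. The upper sign gives the KP-I equation, which describes water waves with strong surface tension, and the lower sign gives KP-II.

The two Cauchy problems are of a different nature. Bourgain, \cite{Bou}, solved KP-II globally in $L^2$ by a contraction argument, see also \cite{Ha}. For KP-I, resonant triads rule out such an argument, \cite{MST}, and the flow is not even uniformly continuous on bounded sets of the energy space, \cite{KT2}. Global well-posedness in that space is a theorem of Ionescu, Kenig and Tataru, \cite{IKT}. Guo and Molinet, \cite{GM}, gave a simpler proof, which also yields unconditional uniqueness. For the torus, see the recent paper \cite{BR}.

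This article is concerned with the long time behavior in the presence of friction and forcing. Most of it is devoted to the damped KP-I equation
\begin{equation}\label{eq:kp1}
u_t+u_{xxx}-\p_x^{-1}u_{yy}+uu_x+\ga u=f(x,y),\qquad (x,y)\in\R^2,
\end{equation}
where $\ga>0$ and $u,f$ are real valued. The damping acts equally on all frequencies, so there is no smoothing in finite time.

The corresponding problem for KdV is well understood. Ghidaglia, \cite{Gh1}, \cite{Gh2}, showed that the periodic equation has a finite dimensional attractor. On the line, Goubet and Rosa, \cite{GR}, proved that the $L^2$ attractor is compact in $H^3$. Further results on smoothing and on rough phase spaces are in \cite{ET}, \cite{Ts}, \cite{Sh2}, and the Zakharov-Kuznetsov equation is treated in \cite{Sh1}. For the KP equations, the closest earlier work known to us is that of Kishimoto, Shan and Tsutsumi, \cite{KST}. They obtain an attractor for KP-II in the \emph{weak} topology of an anisotropic Sobolev space of slightly negative order. To our knowledge, the existence of an attractor for \eqref{eq:kp1} has remained open, and so has finite dimensionality for either equation.

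We settle both questions. \emph{Each of the two equations has a strongly compact global attractor of finite fractal dimension}, in its natural phase space and for an arbitrary force in that space. For KP-I, we also find \emph{the exact amount of asymptotic smoothing}.

In the KP-I case we write $\cl=\p_x^3-\p_x^{-1}\p_y^2$. The energy space $E$ consists of the real valued $u\in L^2(\R^2)$ for which
$$
\|u\|_E^2=\|u\|_{L^2}^2+\|u\|_{\dot E}^2<\infty,\qquad
\|u\|_{\dot E}^2=\|u_x\|_{L^2}^2+\|\p_x^{-1}u_y\|_{L^2}^2 .
$$
Our first statement provides the dynamical system. Without damping and forcing, it is contained in \cite{IKT}, \cite{GM}.

\begin{theorem}\label{theo:1}
Let $f\in E$. For every $\phi\in E$, the equation \eqref{eq:kp1} has a solution $u\in C(\R,E)$ with $u(0)=\phi$, which is unique in $L^\infty_{loc}(\R,E)$. The maps $S(t)\phi=u(t)$ are continuous and weakly sequentially continuous on $E$.
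\end{theorem}

The main result is the following. We set $B_0=2+\ga+\ga^{-1}+\|f\|_E$.

\begin{theorem}\label{theo:2}
For every $\ga>0$ and $f\in E$, the equation \eqref{eq:kp1} has a global attractor $\ca$ in the norm topology of $E$. Its fractal dimension in $E$ satisfies
$$
\dim_E\ca\le CB_0^{\,c},
$$
where $C$ and $c$ are absolute constants.
\end{theorem}

\noindent{\bf Remark.} Although the domain is unbounded, the estimate involves $f$ only through its norm. It does not depend on the rate at which $f$ decays. We have not tried to find the best exponent $c$.

\smallskip
To describe the regularity of $\ca$, let $\cd=\{u\in E:\cl u\in E\}$. The symbol of $\cl$ is at least $|\xi|^3$ in modulus, so every $u\in\cd$ has $\p_x^4u\in L^2$.

\begin{theorem}\label{theo:3}
The attractor $\ca$ is a bounded subset of $\cd$. More precisely, every solution on $\ca$ satisfies
\begin{equation}\label{eq:smooth}
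\sup_{t\in\R}\big(\|u(t)\|_E+\|u_t(t)\|_E+\|\cl u(t)\|_E\big)\le CB_0^{\,c}.
\end{equation}
\end{theorem}

\noindent{\bf Remark.} No smaller space will do. If $\phi\in\cd$, then $\phi\phi_x\in E$ (see Section \ref{sec:elliptic}). Thus $f=\cl\phi+\phi\phi_x+\ga\phi$ belongs to $E$, and the steady state $\phi$ lies on the attractor for this force.

\smallskip
Finally, consider the damped KP-II equation
\begin{equation}\label{eq:kp2}
u_t+u_{xxx}+\p_x^{-1}u_{yy}+uu_x+\ga u=f(x,y),\qquad (x,y)\in\R^2 .
\end{equation}
Its solutions are understood in the Bourgain type space recalled in Section \ref{sec:kp2}.

\begin{theorem}\label{theo:4}
For every $\ga>0$ and $f\in L^2(\R^2)$, the equation \eqref{eq:kp2} has a global attractor in the norm topology of $L^2(\R^2)$. The attractor has finite fractal dimension, and the solutions on it are Lipschitz functions of $t$ with values in $L^2(\R^2)$.
\end{theorem}

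A dimension bound requires Lipschitz control of the difference of two solutions, which the KP-I flow does not provide in $E$. We measure differences in the norm $\||\p_x|^{-1/2}v\|_{L^2}$ associated with the symplectic form, as Ifrim and Tataru, \cite{IT}, did for the linearized Benjamin-Ono equation. The energy flux in this norm contains only those interactions in which the background solution carries the largest $x$-frequency. We show that the flux outside a large rectangle in frequency space is weaker than the damping. The part inside the rectangle is governed by Hilbert-Schmidt operators. Uniqueness, smoothing and finite dimensionality all follow from this one estimate.

Section \ref{sec:prelim} contains the linear estimates and the facts about attractors that we use. In Section \ref{sec:gwp}, we state the flux estimate and deduce Theorem \ref{theo:1}. The attractor is constructed in Section \ref{sec:attr}, and the flux estimate is proved in Section \ref{sec:flux}. Sections \ref{sec:smooth} and \ref{sec:dim} deal with the regularity and the dimension of $\ca$. The KP-II equation is the subject of Section \ref{sec:kp2}.

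\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ and $\dpr{\cdot}{\cdot}$ for the norm and the scalar product of $L^2(\R^2)$, and $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. In mixed norms, time comes first. Up to the end of Section \ref{sec:dim}, the symbol $\lesssim$ hides only absolute constants, and $B\ge B_0$ is a number which bounds the $E$ norms of the solutions under consideration. \emph{The symbol $C_B$ stands for $CB^c$, with absolute constants $C,c$ that may change from line to line.}

\subsection{The Fourier transform and function spaces}
We use the unitary Fourier transform, with dual variable $\zeta=(\xi,\mu)$. The linear group $U(t)=e^{-t\cl}$ has the symbol $e^{it\om(\zeta)}$, where $\om(\zeta)=\xi^3+\mu^2/\xi$. Also, $\cl=-\p_xA$, where $A$ has the symbol $\xi^2+\mu^2/\xi^2$. The space $H^{s,0}$ has the norm $\|(1+\xi^2)^{s/2}\hat u\|$. We let $\Lambda=|\p_x|^{1/2}$, and we denote by $Y$ the space with the norm
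$$
\|v\|_Y=\||\xi|^{-1/2}\hat v\|.
$$
The anisotropic Sobolev inequality (see \cite{dBS}) reads
\begin{equation}\label{eq:sob}
\|u\|_p\lesssim\|u\|^{3/p-1/2}\|u\|_{\dot E}^{3/2-3/p},\qquad 2\le p\le6.
\end{equation}
Since $2|\mu|\le\xi^2+\mu^2/\xi^2$, we have $E\subset H^{1/2}(\R^2)$, so $E$ embeds compactly in $L^2_{loc}$.

A solution of \eqref{eq:kp1} on an interval $I$ is a function $u\in L^\infty_{loc}(I,E)\cap C(I,L^2)$ which satisfies Duhamel's formula in $H^{-1,0}$. This is meaningful, because $u^2\in L^\infty_{loc}(I,L^2)$ by \eqref{eq:sob}.

\subsection{Frequency projections and Strichartz estimates}
Let $\psi$ be smooth and even, with $0\le\psi\le1$, $\psi=1$ on $[-1,1]$ and $\psi=0$ outside $[-2,2]$. For dyadic $N\ge1$, let $P_{\le N}$ have the symbol $\psi(\xi/N)$. Put $P_{>N}=1-P_{\le N}$ and, for $N\ge2$, $P_N=P_{\le N}-P_{\le N/2}$. These operators are bounded on every $L^p$, uniformly in $N$. We also use the sharp Fourier projections
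$$
\Gamma_N\ \text{ onto }\ \{|\xi|\le2N,\ |\mu|\le N^7\},\qquad
\Pi_n\ \text{ onto }\ \{1/n\le|\xi|\le n,\ |\mu|\le n\}.
$$
As $\int(\xi^2+\mu^2/\xi^2)^{-1}d\mu=\pi$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:bern}
\|P_{\le N}u\|_\infty\lesssim\|\widehat{P_{\le N}u}\|_1\lesssim N^{1/2}\|u\|_{\dot E}.
\end{equation}

We quote the Strichartz estimates from \cite{Sa} and \cite[Section 2]{GM}. With constants depending on $q$,
\begin{align}
\|U(t)\phi\|_{L^qL^r}&\le C_q\|\phi\|, && 1/q+1/r=1/2,\quad q>2,\label{eq:str1}\\
\|U(t)\phi\|_{L^qL^\infty}&\le C_q\||\p_x|^{3/2-3/q}\phi\|, && 2<q<4.\label{eq:str2}
\end{align}
Following \cite{KT1}, \cite{Ke}, we apply them on short time intervals. Let $z_t+\cl z=F$ on $I$, where $|I|\le1$. Divide $I$ into $N$ equal intervals $J$. By Duhamel's formula and \eqref{eq:str2} with $q=48/23$,
$$
\|P_Nz\|_{L^2_JL^\infty}\lesssim N^{1/16}\big(N^{-1}\|z_x\|_{L^\infty_IL^2}+N^{-1/2}\|P_NF\|_{L^2_JL^2}\big).
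$$
Summing the squares, we obtain
\begin{equation}\label{eq:str3}
\|P_Nz\|_{L^2_IL^\infty}\lesssim N^{-7/16}\big(\|z_x\|_{L^\infty_IL^2}+\|P_NF\|_{L^2_IL^2}\big),\qquad N\ge2.
\end{equation}

\begin{lemma}\label{le:infty}
Let $u,u_1,u_2$ solve \eqref{eq:kp1} on $I$, where $|I|\le1$. Then
\begin{gather}
\|u\|_{L^2_IL^\infty}\le C_B,\qquad\|P_Nu\|_{L^2_IL^\infty}\le C_BN^{-7/16},\label{eq:inf1}\\
\|u_1-u_2\|_{L^2_IL^\infty}\le C_B\|u_1-u_2\|_{L^\infty_IE}.\label{eq:inf2}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $\|P_{\le K}u\|_{L^2L^\infty}\le C_BK^\alpha$ for all $K$, with some $\alpha\in[0,1/2]$. In the expansion
$$
u^2=(P_{\le1}u)^2+\sum_{K\ge2}P_Ku\,(P_{\le K}u+P_{\le K/2}u),
$$
the $K$-th term has frequencies $|\xi|\le4K$. Hence
$$
\|P_N\p_x(u^2)\|_{L^2L^2}\le C_BN\sum_{K\ge N/8}K^{\alpha-1}\le C_BN^\alpha,
$$
and \eqref{eq:str3} yields $\|P_Nu\|_{L^2L^\infty}\le C_BN^{\alpha-7/16}$. By \eqref{eq:bern}, we may start with $\alpha=1/2$. The hypothesis then holds with $\alpha=1/16$, and next with $\alpha=0$. One more application gives \eqref{eq:inf1}.

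Let $v=u_1-u_2$ and $a=(u_1+u_2)/2$, so that
\begin{equation}\label{eq:diff}
v_t+\cl v+\ga v+\p_x(av)=0.
\end{equation}
Use \eqref{eq:bern} for $P_{\le K}v$, and use \eqref{eq:str3}, \eqref{eq:inf1} for the higher frequencies. This gives
$$
\|v\|_{L^2L^\infty}\le C_BK^{1/2}\|v\|_{L^\infty E}+CBK^{-7/16}\|v\|_{L^2L^\infty}.
$$
The last norm is finite by \eqref{eq:inf1}, and the last term is absorbed for a suitable $K\le C_B$.
\end{proof}

\subsection{A trilinear estimate for free waves}
Let $v^+$ be the part of $v$ with frequencies $\xi>0$. Define
$$
\Phi(b,v,w)=\int_{\R^2}b\,v^+w^+
=\frac1{2\pi}\int_{\xi_1,\xi_2>0}\hat b(-\zeta_1-\zeta_2)\hat v(\zeta_1)\hat w(\zeta_2)\,d\zeta_1d\zeta_2 .
$$
If $\hat b$ is supported in $|\xi|\le2N$, then only $\xi_1,\xi_2\le2N$ contribute. In that case, $v$ and $w$ may be replaced by $P_{\le2N}v$ and $P_{\le2N}w$, and
\begin{equation}\label{eq:triv}
|\Phi(b,v,w)|\le2N\|b\|_\infty\|v\|_Y\|w\|_Y .
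\end{equation}
For free waves, integration in time improves this considerably. The next lemma is a variant of \cite[Lemma 5.1]{IKT}, see also \cite{CIKS}. The coordinates in the proof extend those of \cite{IKT} away from the resonant set. The connection with the Loomis-Whitney inequality is explained in \cite{SS}.

\begin{lemma}\label{le:tri}
Let $J$ be an interval with $|J|\le1$. Let $h_1,h_2\in L^2\cap Y$, and let $\phi\in L^2$ have frequencies $|\xi|\ge N/2$. Then
$$
\Big|\int_J\Phi\big(U(t)\phi,U(t)h_1,U(t)h_2\big)dt\Big|\lesssim N^{-1/4}\|\phi\|\,\|h_1\|_Y\|h_2\|_Y .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:str1} with $q=r=4$, the space-time integral converges absolutely and is continuous on $L^2\times L^2\times L^2$. So we may assume that the three Fourier transforms are bounded and compactly supported. Put $g(\zeta)=|\hat\phi(-\zeta)|$, $g_j=|\xi|^{-1/2}|\hat h_j|$, and
$$
\Omega=\om(\zeta_1+\zeta_2)-\om(\zeta_1)-\om(\zeta_2).
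$$
Since $|\int_Je^{-it\Omega}dt|\le2|\Omega|^{-11/12}$, it suffices to estimate
$$
\mathcal I=\int_{\xi_1,\xi_2>0}|\Omega|^{-11/12}(\xi_1\xi_2)^{1/2}g_1(\zeta_1)g_2(\zeta_2)g(\zeta_1+\zeta_2)\,d\zeta_1d\zeta_2 .
$$
Introduce the variables $p>q>r$ and $\beta\neq0$ by
$$
\zeta_1=\big(p-q,\ \beta(p^2-q^2)\big),\qquad\zeta_2=\big(q-r,\ \beta(q^2-r^2)\big).
$$
With $\xi=\xi_1+\xi_2$, we have $\mu_1/\xi_1-\mu_2/\xi_2=\beta\xi$. Thus the change of variables is a bijection onto the set of full measure where $\mu_1/\xi_1\ne\mu_2/\xi_2$. A direct computation gives
$$
d\zeta_1d\zeta_2=2|\beta|\,\xi\xi_1\xi_2\,dp\,dq\,dr\,d\beta,\qquad\Omega=\xi\xi_1\xi_2(3-\beta^2).
$$
For fixed $\beta$ and $p>q$, set
$$
G(p,q)=\big(2|\beta|(p-q)\big)^{1/2}g\big(p-q,\beta(p^2-q^2)\big),
$$
and define $G_1,G_2$ from $g_1,g_2$ in the same way. The first factor is the square root of the Jacobian, so $\|G\|_{L^2(dp\,dq)}\le\|g\|$, and likewise for $G_1,G_2$. Now
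$$
\mathcal I=\int\frac{d\beta}{|2\beta|^{1/2}|3-\beta^2|^{11/12}}
\int_{p>q>r}\frac{(\xi_1\xi_2)^{1/12}}{\xi^{5/12}}\,G_1(p,q)G_2(q,r)G(p,r)\,dp\,dq\,dr .
$$
The weight in the inner integral is at most $\xi^{-1/4}\lesssim N^{-1/4}$. By Cauchy-Schwarz, the inner integral is therefore $\lesssim N^{-1/4}\|g_1\|\|g_2\|\|g\|$. The integral in $\beta$ converges.
\end{proof}

\subsection{Attractors and their dimension}
A \emph{global attractor} of a semigroup $S(t)$ on a Hilbert space is a compact set $\ca$ which satisfies $S(t)\ca=\ca$ and attracts every bounded set in norm. It exists if the maps $S(t)$ are continuous, if there is a bounded absorbing set, and if $S(t)$ is \emph{asymptotically compact}. The last condition means that $S(t_n)\phi_n$ has a convergent subsequence whenever $\{\phi_n\}$ is bounded and $t_n\to\infty$. The attractor is the union of the trajectories that are bounded on $\R$, see \cite{Te}.

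The \emph{fractal dimension} of a compact metric space is $\limsup_{r\to0}\log\mathcal N(r)/\log(1/r)$, where $\mathcal N(r)$ is the least number of sets of diameter at most $r$ that cover it. We need a local form of the quasi-stability criterion of Chueshov and Lasiecka, \cite{CL}, which in turn develops an argument of Ladyzhenskaya.

\begin{lemma}\label{le:cover}
Let $(\ca,d)$ be a compact metric space and let $S:\ca\to\ca$ be onto. Let $0<\eta<1$, $L\ge1$, $r_0>0$ and $n\in\mathbf N$. Suppose that for every $Z\subset\ca$ of diameter at most $r_0$, there is an $L$-Lipschitz map $\ell:Z\to\R^n$ with
$$
d(S\phi_1,S\phi_2)^2\le(1-\eta)\,d(\phi_1,\phi_2)^2+|\ell(\phi_1)-\ell(\phi_2)|^2,\qquad\phi_1,\phi_2\in Z.
$$
Then the fractal dimension of $\ca$ is at most $4n\eta^{-1}\log(7L/\eta)$.
\end{lemma}

\begin{proof}
Let $Z$ have diameter at most $r\le r_0$. Then $\ell(Z)$ lies in a ball of radius $Lr$, which can be covered by at most $m=(7L/\eta)^n$ sets of diameter $r\sqrt{\eta/2}$. The map $S$ takes the preimage of each of them to a set of diameter at most $\theta r$, where $\theta^2=1-\eta/2$. Since $S$ is onto, $\mathcal N(\theta^kr_0)\le m^k\mathcal N(r_0)$ for all $k$. It remains to note that $\log(1/\theta)\ge\eta/4$.
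\end{proof}

\section{Global well-posedness for the damped KP-I equation}\label{sec:gwp}

\subsection{The difference of two solutions}
Let $u_1,u_2$ be solutions on a compact interval $I$. From now on, $v=u_1-u_2$ and $a=(u_1+u_2)/2$. Assume that $v(t_0)\in Y$ for some $t_0\in I$. Since $av\in L^\infty L^2$, Duhamel's formula for \eqref{eq:diff} shows that $P_{\le1}v\in C(I,Y)$, and so $v\in C(I,Y)$.

Differentiate $\|P_{\le K}v\|_Y^2$ and let $K\to\infty$. As $v$ is real, $v\,\p_x|\p_x|^{-1}v=-2\operatorname{Im}\,(v^+)^2$, and we find
\begin{equation}\label{eq:Y}
\frac d{dt}\|v\|_Y^2+2\ga\|v\|_Y^2=2\dpr{av}{\p_x|\p_x|^{-1}v}=-4\operatorname{Im}\Phi(a,v,v).
\end{equation}
The central estimate of the paper says that only bounded frequencies contribute appreciably to the right hand side.

\begin{proposition}\label{prop:flux}
If $|I|\le1$, then for every dyadic $N\ge2$,
\begin{equation}\label{eq:flux}
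\Big|\int_I\big[\Phi(a,v,v)-\Phi(P_{\le N}a,\Gamma_Nv,\Gamma_Nv)\big]dt\Big|\le C_BN^{-1/4}\|v\|_{L^\infty_IY}^2 .
\end{equation}
\end{proposition}

The proof relies only on Section \ref{sec:prelim}, and we defer it to Section \ref{sec:flux}.

By \eqref{eq:bern} and \eqref{eq:triv}, $|\Phi(P_{\le N}a,\Gamma_Nv,\Gamma_Nv)|\lesssim BN^{3/2}\|v\|_Y^2$. Hence, by \eqref{eq:Y} and \eqref{eq:flux} on subintervals, the oscillation of $\|v(t)\|_Y^2$ over $I$ is at most
$$
\big(2\ga|I|+CBN^{3/2}|I|+C_BN^{-1/4}\big)\|v\|_{L^\infty_IY}^2 .
$$
We choose first $N$ and then $|I|$, so that the bracket is at most $1/2$. Thus there is $\de\le1$, with $\de^{-1}\le C_B$ and $\ga\de\le1/4$, such that
\begin{equation}\label{eq:lip}
\max_I\|v\|_Y^2\le2\min_I\|v\|_Y^2\qquad\text{whenever }|I|\le\de .
\end{equation}
The case $v(t_0)=0$ is the uniqueness assertion of Theorem \ref{theo:1}.

\subsection{Balance laws for \eqref{eq:kp1}}\label{sec:laws}
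Set
$$
H(u)=\frac12\|u\|_{\dot E}^2-\frac16\int u^3,\qquad
R(u)=\frac\ga6\int u^3+\dpr{f}{u}_{\dot E}-\frac12\int fu^2 .
$$
The equation can be written as $u_t=\p_x(Au-u^2/2)-\ga u+f$. Formally, it follows that
\begin{align}
e^{2\ga t}\|u(t)\|^2-e^{2\ga s}\|u(s)\|^2&=2\int_s^te^{2\ga\tau}\dpr{f}{u(\tau)}\,d\tau,\label{eq:M}\\
e^{2\ga t}H(u(t))-e^{2\ga s}H(u(s))&=\int_s^te^{2\ga\tau}R(u(\tau))\,d\tau.\label{eq:H}
\end{align}
Every solution satisfies \eqref{eq:M}, because $uu_x\in L^2_{loc}L^2$ by Lemma \ref{le:infty}. We justify \eqref{eq:H} in the next subsection.

By \eqref{eq:sob} with $p=3$ and Young's inequality,
\begin{gather*}
\tfrac14\|u\|_{\dot E}^2-C\|u\|^6\le H(u)\le\|u\|_{\dot E}^2+C\|u\|^6,\\
|R(u)|\le\ga H(u)+C\ga\|u\|^6+C\ga^{-1}\|f\|_E^2(1+\|u\|^2).
\end{gather*}
Therefore \eqref{eq:M} and \eqref{eq:H} bound $\|u(t)\|_E$ on bounded time intervals, in both directions of time. They also imply
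\begin{equation}\label{eq:diss}
\frac d{dt}\|u\|^2+\ga\|u\|^2\le B_0^3,\qquad\frac d{dt}H(u)+\ga H(u)\le CB_0^3(1+\|u\|^6).
\end{equation}

We record another consequence of \eqref{eq:sob}, which will be used several times.

\smallskip
\noindent$(*)$ \emph{Let $\phi_n\rightharpoonup\phi$ in $E$ and $\|\phi_n\|\to\|\phi\|$. Then $\phi_n\to\phi$ in $L^2\cap L^3$, $R(\phi_n)\to R(\phi)$ and $H(\phi)\le\liminf H(\phi_n)$. If in addition $H(\phi_n)\to H(\phi)$, then $\phi_n\to\phi$ in $E$.}

\subsection{Existence and continuity: Proof of Theorem \ref{theo:1}}
Consider the ordinary differential equation in $\Pi_nL^2$
$$
\p_tu_n+\cl u_n+\Pi_n(u_n\p_xu_n)+\ga u_n=\Pi_nf,\qquad u_n(0)=\Pi_n\phi .
$$
Its solutions satisfy \eqref{eq:M} and \eqref{eq:H}, with $\Pi_nf$ in place of $f$. So they are global, and they are bounded in $E$ on bounded intervals, uniformly in $n$. On such intervals, the functions $U(-t)u_n(t)$ are uniformly Lipschitz in $H^{-1,0}$. Along a subsequence, we thus have $u_n(t)\rightharpoonup u(t)$ in $E$ for every $t$. By local compactness, $u_n(t)^2\rightharpoonup u(t)^2$ in $L^2$. Passing to the limit in Duhamel's formula, we see that $u$ is a solution with $u(0)=\phi$. Its continuity in $L^2$ follows by interpolation between $H^{-1,0}$ and $H^{1,0}$.

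Comparing \eqref{eq:M} for $u_n$ and for $u$, we get $\|u_n(t)\|\to\|u(t)\|$ for every $t$. By $(*)$, the function $u$ satisfies \eqref{eq:H} with the sign $\le$, for $s=0$ and all real $t$. By uniqueness, the construction can be restarted at any time, so the inequality holds for all real $s,t$. Interchanging $s$ and $t$ gives equality. (This familiar use of time reversal also appears in \cite{BR}.) In particular $H(u(t))$ is continuous, and $u\in C(\R,E)$ by $(*)$.

If $\phi_n\rightharpoonup\phi$, the same compactness argument, together with uniqueness, gives $S(t)\phi_n\rightharpoonup S(t)\phi$ for every real $t$. If $\phi_n\to\phi$, then \eqref{eq:M}, \eqref{eq:H} and $(*)$ make this convergence strong. \qed

\section{The global attractor for the damped KP-I equation}\label{sec:attr}

For the existence part of Theorem \ref{theo:2}, we have to check two properties. For every $\rho>0$, every bounded sequence $\{\phi_n\}\subset E$ and every sequence $t_n\to\infty$,
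\begin{gather}
\limsup_{t\to\infty}\ \sup_{\|\phi\|_E\le\rho}\|S(t)\phi\|_E\le CB_0^{\,c},\label{eq:abs}\\
\{S(t_n)\phi_n\}\ \text{ is precompact in }E.\label{eq:ac}
\end{gather}

\subsection{Absorbing ball: Proof of \eqref{eq:abs}}
Apply Gronwall's inequality to the first inequality in \eqref{eq:diss}, and insert the result in the second. This bounds $\|u(t)\|$ and $H(u(t))$ for all $t\ge0$. The contribution of the initial data decays exponentially, uniformly for $\|\phi\|_E\le\rho$, and the remaining terms are at most $CB_0^c$. The lower bound for $H$ in Section \ref{sec:laws} now gives \eqref{eq:abs}.

\subsection{Asymptotic compactness: Proof of \eqref{eq:ac}}\label{sec:ball}
We use Ball's energy equation method, \cite{Ball}, \cite{MRW}. The solutions $u_n(t)=S(t_n+t)\phi_n$ are bounded in $E$, uniformly in $n$ and $t\ge-t_n$. Pass to a subsequence with $u_n(0)\rightharpoonup\phi$. By Theorem \ref{theo:1}, $u_n(t)\rightharpoonup u(t)=S(t)\phi$ for every real $t$. In particular, $u$ is bounded on $\R$. By \eqref{eq:M} with $s=-t_n$ and dominated convergence,
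$$
\lim_n\|u_n(t)\|^2=2\int_{-\infty}^te^{2\ga(\tau-t)}\dpr{f}{u(\tau)}\,d\tau=\|u(t)\|^2 .
$$
Hence $R(u_n(t))\to R(u(t))$ for every $t$, by $(*)$. In the same way, \eqref{eq:H} gives
$$
\lim_nH(u_n(0))=\int_{-\infty}^0e^{2\ga\tau}R(u(\tau))\,d\tau=H(u(0)).
$$
By $(*)$ again, $u_n(0)\to\phi$ in $E$. This proves \eqref{eq:ac}, and with it the existence of $\ca$.

\section{The flux at high frequencies: Proof of \eqref{eq:flux}}\label{sec:flux}

Only the linear equation \eqref{eq:diff} for $v$ is used in this section, so we may normalize $\|v\|_{L^\infty_IY}=1$. All time norms are taken over $I$. Put
$$
\Psi(b,z)=\Phi(b,z,z)-\Phi(b,\Gamma_Nz,\Gamma_Nz).
$$
The integrand in \eqref{eq:flux} equals $\sum_{K>N}\Phi(P_Ka,v,v)+\Psi(P_{\le N}a,v)$. The series converges uniformly in $t$, since $v^+\in L^\infty L^4$. It is therefore enough to prove that for every dyadic $N\ge2$,
\begin{align}
\Big|\int_I\Phi(P_Na,v,v)\,dt\Big|&\le C_BN^{-1/4},\label{eq:long}\\
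\Big|\int_I\Psi(P_{\le N}a,v)\,dt\Big|&\le C_BN^{-1/2}.\label{eq:trans}
\end{align}

\subsection{A splitting of the difference}
We first remove from $v$ the effect of the very high frequencies of $a$.

\begin{lemma}\label{le:split}
One can write $P_{\le2N}v=w+\rho$, where $w$ and $\rho$ have frequencies $|\xi|\le4N$, $w_t+\cl w=G$, and
$$
\|\rho\|_{L^\infty Y}\le C_BN^{-3/2},\qquad\|w\|_{L^\infty Y}\le C_B,\qquad\|G\|_{L^1Y}\le C_BN .
$$
\end{lemma}

\begin{proof}
Let $t_0$ be the left endpoint of $I$, and define
$$
\rho(t)=-\int_{t_0}^tU(t-s)P_{\le2N}\p_x(v\,P_{>N^8}a)\,ds,\qquad w=P_{\le2N}v-\rho .
$$
For dyadic $K>N$, we have
$$
P_{\le2N}(v\,P_Ka)=P_{\le2N}(P_{\le4K}v\cdot P_Ka),\qquad\|P_{\le4K}v\|\lesssim K^{1/2}.
$$
Also, $\|P_Ka\|_{12/5}\lesssim BK^{-3/4}$ by \eqref{eq:sob}. So the product has $L^{12/11}$ norm $\lesssim BK^{-1/4}$. The dual form of \eqref{eq:str1}, with $(q,r)=(12/5,12)$, gives
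$$
\|\rho(t)\|_Y\lesssim N^{1/2}\sum_{K>N^8}BK^{-1/4}\lesssim BN^{-3/2}.
$$
The bound for $w$ follows. Finally, $G=-\ga P_{\le2N}v-P_{\le2N}\p_x(v\,P_{\le N^8}a)$. In the product with $P_{\le N}a$, only $P_{\le8N}v$ contributes. Hence, by \eqref{eq:inf1},
\begin{align*}
\|G\|_{L^1Y}&\lesssim\ga+N\|a\|_{L^1L^\infty}+N^{1/2}\sum_{N<K\le N^8}K^{1/2}\|P_Ka\|_{L^1L^\infty}\\
&\le C_B\big(N+N^{1/2}(N^8)^{1/16}\big)\le C_BN.\qedhere
\end{align*}
\end{proof}

\subsection{High longitudinal frequencies: Proof of \eqref{eq:long}}
By \eqref{eq:triv}, \eqref{eq:inf1} and Lemma \ref{le:split}, replacing $v$ by $w$ in \eqref{eq:long} produces an error of at most $C_BN\cdot N^{-3/2}$. For the main term, we apply the trilinear estimate on $N$ subintervals, a device taken from \cite{GM}.

Let $F=(\p_t+\cl)P_Na$. By \eqref{eq:inf1}, $\|u_j\p_xu_j\|_{L^1L^2}\le C_B$, so $\|F\|_{L^1L^2}\le C_B$. Consequently,
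$$
\int_I\big(N\|F\|+\|G\|_Y\big)dt\le C_BN .
$$
Divide $I$ into $N$ intervals which carry equal shares of this integral. If $J$ is one of them and $s_0$ is its left endpoint, then
$$
\|P_Na(s_0)\|+\|F\|_{L^1_JL^2}\le C_BN^{-1},\qquad\|w(s_0)\|_Y+\|G\|_{L^1_JY}\le C_B .
$$
For $t\in J$, we have
$$
w(t)=U(t-s_0)w(s_0)+\int_J\mathbf 1_{\{s<t\}}U(t-s)G(s)\,ds,
$$
and there is a similar formula for $P_Na$. Insert these in $\int_J\Phi(P_Na,w,w)\,dt$. Since $F,G\in L^1L^2$, Fubini's theorem applies, by \eqref{eq:str1} with $q=r=4$. The result is a superposition of integrals of three free waves over subintervals of $J$. Lemma \ref{le:tri} thus gives
$$
\Big|\int_J\Phi(P_Na,w,w)\,dt\Big|\le C_BN^{-1/4}N^{-1}.
$$
Summing over the $N$ intervals, we obtain \eqref{eq:long}.

\subsection{High transverse frequencies: Proof of \eqref{eq:trans}}
Let $b$ be the part of $P_{\le N}a$ with $|\mu|\le N^6$. By Cauchy-Schwarz,
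$$
\|P_{\le N}a-b\|_\infty\lesssim B\Big(\int_{|\xi|\le2N}\int_{|\mu|>N^6}\frac{\xi^2}{\mu^2}\,d\mu\,d\xi\Big)^{1/2}\lesssim BN^{-3/2}.
$$
In \eqref{eq:trans}, replace first $v$ by $w$, and then $P_{\le N}a$ by $b$. By \eqref{eq:triv}, each step produces an error of at most $C_BN^{-1/2}$. We are left with
$$
\Psi(b,w)=\frac1{2\pi}\int_\Sigma\hat b(-\zeta_1-\zeta_2)\hat w(\zeta_1)\hat w(\zeta_2)\,d\zeta_1d\zeta_2,
$$
where $\Sigma=\{0<\xi_1,\xi_2\le2N,\ \max(|\mu_1|,|\mu_2|)>N^7\}$. Both $\om(\zeta_1)$ and $\om(\zeta_2)$ are positive on $\Sigma$, so they cannot cancel, and
$$
\lambda:=\om(\zeta_1)+\om(\zeta_2)\ge N^{13}/2 .
$$
This allows us to integrate by parts in time. With a subscript $j$ denoting evaluation at $\zeta_j$,
\begin{equation}\label{eq:ibp}
i\lambda\,\hat b\,\hat w_1\hat w_2=\p_t(\hat b\,\hat w_1\hat w_2)-(\p_t\hat b)\,\hat w_1\hat w_2-\hat b\,(\hat G_1\hat w_2+\hat w_1\hat G_2).
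\end{equation}
By \eqref{eq:bern}, $\|\hat b\|_1\lesssim BN^{1/2}$. The equation \eqref{eq:kp1} and the inequality
\begin{equation}\label{eq:om}
|\om(\zeta)|\le\xi^2\,|\xi|+|\mu|\,|\mu/\xi|
\end{equation}
give $\|b_t\|\le C_BN^6$. The support of $\hat b$ has measure $\lesssim N^7$, so $\|\p_t\hat b\|_1\le C_BN^{10}$. By Lemma \ref{le:split}, $\|w\|\le C_BN^{1/2}$ and $\|G\|_{L^1L^2}\le C_BN^{3/2}$. Divide \eqref{eq:ibp} by $i\lambda$, integrate over $I\times\Sigma$, and use Young's convolution inequality. We get
$$
\Big|\int_I\Psi(b,w)\,dt\Big|\le C_BN^{-13}\big(N^{3/2}+N^{11}+N^{5/2}\big)\le C_BN^{-2}.
$$
This proves \eqref{eq:trans} and Proposition \ref{prop:flux}. \qed

\section{Asymptotic smoothing: Proof of Theorem \ref{theo:3}}\label{sec:smooth}

In this section and the next, all solutions lie on $\ca$ and are defined for all real $t$. By \eqref{eq:abs}, we may fix $B\le CB_0^c$.

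For the difference of two such solutions, Duhamel's formula from $-\infty$ reads
$$
v(t)=-\p_x\int_{-\infty}^te^{-\ga(t-s)}U(t-s)(av)(s)\,ds .
$$
Thus $\|\p_x^{-1}v\|\le C_B$. In particular, $v(t)\in Y$ and
\begin{equation}\label{eq:inY}
\|v(t)\|_Y^2\le\|\p_x^{-1}v(t)\|\,\|v(t)\|\le C_B\|v(t)\| .
\end{equation}
Integrate \eqref{eq:Y} over $[t,t+\de]$. By \eqref{eq:lip}, the damping term contributes at least $\ga\de\|v(t)\|_Y^2$, while the error in \eqref{eq:flux} is at most $C_BN^{-1/4}\|v(t)\|_Y^2$. Let $\eta=\ga\de/2$, so that $\eta^{-1}\le C_B$. We now \emph{fix} $N\le C_B$ so large that, with $\Gamma=\Gamma_N$,
\begin{equation}\label{eq:contr}
\|v(t+\de)\|_Y^2\le(1-\eta)\|v(t)\|_Y^2+4\int_t^{t+\de}|\Phi(P_{\le N}a,\Gamma v,\Gamma v)|\,ds .
\end{equation}
Theorem \ref{theo:3} will follow from the two estimates
\begin{align}
\sup_t\|v(t)\|_Y&\le C_B\sup_t\|\Gamma v(t)\|,\label{eq:s1}\\
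\sup_t\|v(t)\|_E&\le C_B\sup_t\|v(t)\|_Y .\label{eq:s2}
\end{align}
As in \cite{CL}, we apply them to a solution and its translate in time.

\subsection{Control by the low frequencies: Proof of \eqref{eq:s1}}\label{sec:ut}
By \eqref{eq:bern}, the integrand in \eqref{eq:contr} is at most $C_B\|\Gamma v\|^2$. Take the supremum over $t\in\R$, which is finite by \eqref{eq:inY}, and absorb the first term on the right. This is \eqref{eq:s1}.

Now let $v=u(\cdot+h)-u$. By \eqref{eq:kp1} and \eqref{eq:om}, $\|\Gamma u_t\|\le C_B$. Hence \eqref{eq:s1} gives $\|u(t+h)-u(t)\|_Y\le C_B|h|$. We understand $u_t(t)$ as $f-\ga u-uu_x-\cl u$, computed on the Fourier side. Then $\Pi_nu\in C^1(\R,L^2)$, with derivative $\Pi_nu_t$. Letting $h\to0$ and then $n\to\infty$, we obtain
\begin{equation}\label{eq:utY}
\sup_t\|u_t(t)\|_Y\le C_B .
\end{equation}

\subsection{From $Y$ to the energy norm: Proof of \eqref{eq:s2}}
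We use the second variation of the Hamiltonian, in the spirit of \cite{Gh1}. Let
$$
Q(t)=\|v\|_{\dot E}^2-\int av^2,\qquad g=Av-av .
$$
Then \eqref{eq:diff} becomes $v_t=\p_xg-\ga v$. We claim that
\begin{equation}\label{eq:Q}
Q'=2\dpr{g}{v_t}-\dpr{a_t}{v^2}=-2\ga Q-\dpr{a_t}{v^2},
\end{equation}
where the pairings are understood through $|\dpr{z_1}{z_2}|\le\|z_1\|_Y\|\Lambda z_2\|$.

To justify this, recall that $\|\Lambda z\|^2$ is a constant multiple of $\int\|z(\cdot+s,\cdot)-z\|^2s^{-2}ds$. Consequently,
\begin{equation}\label{eq:leib}
\|\Lambda(z_1z_2)\|\le\|z_1\|_\infty\|\Lambda z_2\|+\|z_2\|_\infty\|\Lambda z_1\| .
\end{equation}
By Lemma \ref{le:infty}, $\Lambda(av)$ and $\Lambda(v^2)$ belong to $L^2_{loc}L^2$. By \eqref{eq:inY} and \eqref{eq:utY}, $\|\Lambda g\|=\|v_t+\ga v\|_Y\le C_B$. So $\Lambda Av\in L^2_{loc}L^2$ as well, and truncation by $\Pi_n$ shows that $\frac d{dt}\|v\|_{\dot E}^2=2\dpr{Av}{v_t}$.

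Next, the functions $a^K=P_{\le K}a$ and $v^K=P_{\le K}v$ are bounded, and they are Lipschitz in $t$ with values in $L^2$. Therefore
$$
\frac d{dt}\int a^K(v^K)^2=\dpr{a^K_t}{(v^K)^2}+2\dpr{v^K_t}{a^Kv^K}.
$$
As $K\to\infty$, the time derivatives converge strongly in $L^2_{loc}Y$. By \eqref{eq:leib}, the functions $\Lambda((v^K)^2)$ and $\Lambda(a^Kv^K)$ are bounded in $L^2_{loc}L^2$, so they converge weakly there to $\Lambda(v^2)$ and $\Lambda(av)$. This proves the first equality in \eqref{eq:Q}. The second follows from $\dpr{g}{\p_xg}=0$ and $\dpr{g}{v}=Q$.

Put $m=\sup_t\|v\|_Y$ and $M=\sup_t\|v\|_E$. By interpolation,
$$
\|v\|\le m^{2/3}M^{1/3},\qquad\|\Lambda v\|\le m^{1/3}M^{2/3}.
$$
From \eqref{eq:utY}, \eqref{eq:leib} and \eqref{eq:inf2}, we get
$$
\int_t^{t+1}|\dpr{a_t}{v^2}|\,ds\le C_B\int_t^{t+1}\|v\|_\infty\|\Lambda v\|\,ds\le C_Bm^{1/3}M^{5/3}.
$$
Since $Q$ is bounded, we may integrate \eqref{eq:Q} from $-\infty$, which gives $Q(t)\le C_Bm^{1/3}M^{5/3}$. By \eqref{eq:sob}, also $|\int av^2|\le\|a\|\,\|v\|_4^2\le C_Bm^{1/3}M^{5/3}$. Altogether,
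$$
M^2\le m^{4/3}M^{2/3}+C_Bm^{1/3}M^{5/3}.
$$
Hence $M\le C_Bm$, which is \eqref{eq:s2}.

\subsection{Conclusion of the proof of \eqref{eq:smooth}}\label{sec:elliptic}
Apply \eqref{eq:s1} and \eqref{eq:s2} to $v=u(\cdot+h)-u$. Arguing as in Section \ref{sec:ut}, we find
\begin{equation}\label{eq:utE}
\|u(t+h)-u(t)\|_E\le C_B|h|,\qquad\|u_t(t)\|_E\le C_B .
\end{equation}
Thus $\|\cl u+uu_x\|_E\le C_B$ at every time, and it remains to bound $uu_x$ in $E$.

For $K\ge2$, we have $\int_{|\xi|\ge K/2}\om^{-2}d\zeta\lesssim K^{-3}$, and so
\begin{equation}\label{eq:ell}
\|P_Ku\|_\infty+K^{-1}\|P_Ku_x\|_\infty\lesssim K^{-3/2}\|P_K\cl u\| .
\end{equation}
By \eqref{eq:sob}, $\|P_K(uu_x)\|\le C_BK$, hence $\|P_K\cl u\|\le C_BK$. Then \eqref{eq:ell} and \eqref{eq:bern} give $\|u\|_\infty\le C_B$. It follows that $\|uu_x\|\le C_B$, and therefore $\|\cl u\|\le C_B$.

The rest uses only the bounds for $\|u\|_E$ and $\|\cl u\|$, so it applies to any element of $\cd$. By \eqref{eq:ell} and the inequality $\xi^2+|\mu|\lesssim|\om|+|\xi|+|\mu/\xi|$,
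\begin{equation}\label{eq:W}
\|u\|_\infty+\|u_x\|_\infty+\|u_{xx}\|+\|u_y\|\le C_B .
\end{equation}
Hence $\|uu_x\|_E\le\|uu_x\|+\|u_x^2+uu_{xx}\|+\|uu_y\|\le C_B$. Theorem \ref{theo:3} is proved. \qed

\section{Finite dimensionality: Proof of Theorem \ref{theo:2}}\label{sec:dim}

\subsection{Comparison of the two metrics}
Equip $\ca$ with the metric $d(\phi_1,\phi_2)=\|\phi_1-\phi_2\|_Y$. By \eqref{eq:inY}, $(\ca,d)$ is compact. From \eqref{eq:diff}, \eqref{eq:utY}, \eqref{eq:leib} and \eqref{eq:W}, we have $\|\cl v\|_Y\le C_B$. Since $\xi^2+\mu^2/\xi^2=|\om|/|\xi|$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:hold}
\|v\|_E^2\le\big(\|\Lambda v\|+\|\cl v\|_Y\big)\|v\|_Y\le C_B\|v\|_Y .
\end{equation}
So $\dim_E\ca$ is at most twice the dimension of $(\ca,d)$. We estimate the latter by applying Lemma \ref{le:cover} to $S(\de)$.

\subsection{Reduction of \eqref{eq:contr} to finite rank}
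Let $Z\subset\ca$ have $d$-diameter at most $r_0$, and fix a solution $u_*$ with $u_*(0)\in Z$. Let $u_1,u_2$ start from $\phi_1,\phi_2\in Z$, and write $d_0=d(\phi_1,\phi_2)$. For $s,t\in[0,\de]$, we claim that
\begin{gather}
\|P_{\le N}(a(t)-u_*(s))\|_\infty\le C_B\big(r_0^{1/2}+|t-s|\big),\label{eq:d1}\\
\|\Gamma v(t)\|\le C_Bd_0,\qquad\|\Gamma v(t)-\Gamma v(s)\|\le C_B|t-s|^{1/2}d_0 .\label{eq:d2}
\end{gather}
Indeed, \eqref{eq:lip} and \eqref{eq:hold} give $\|u_j(t)-u_*(t)\|_E\le C_Br_0^{1/2}$. Then \eqref{eq:d1} follows from \eqref{eq:bern} and \eqref{eq:utE}. The first bound in \eqref{eq:d2} follows from \eqref{eq:lip}. For the second, we use Duhamel's formula. Since
$$
|e^{i\tau\om}-1|^2|\xi|\le2|\tau|(\xi^4+\mu^2),
$$
we have $\|(U(t-s)-1)\Gamma v(s)\|\le C_B|t-s|^{1/2}d_0$. By \eqref{eq:W}, multiplication by $a$ has norm at most $C_B$ on $H^{1,0}$, and hence on $H^{-1,0}$. So $\|\Gamma(\ga v+\p_x(av))\|\le C_Bd_0$, and \eqref{eq:d2} follows.

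Let $k$ be a positive integer. For $0\le j<k$, put $t_j=j\de/k$ and
$$
T_jz=\big(P_{\le N}u_*(t_j)\big)\,(\Gamma z)^+ .
$$
By \eqref{eq:d1} and \eqref{eq:d2}, for $t_j\le t\le t_j+\de/k$,
\begin{equation}\label{eq:d3}
|\Phi(P_{\le N}a,\Gamma v,\Gamma v)(t)|\le C_B\big(r_0^{1/2}+k^{-1/2}\big)d_0^2+C_Bd_0\|T_jv(t_j)\| .
\end{equation}
The operator $T_j$ is a convolution with an $L^2$ function, followed by multiplication by an $L^2$ function. It is therefore Hilbert-Schmidt on the complex space $L^2(\R^2)$, with Hilbert-Schmidt norm $\lesssim N^4\|u_*(t_j)\|\le C_B$. Note that no decay of $u_*$ enters here. By the singular value decomposition, there is an orthogonal projection $\pi_j$ of rank $k$ such that $(1-\pi_j)T_j$ has operator norm at most $C_Bk^{-1/2}$. As $T_j=T_j\Gamma$, the estimate \eqref{eq:d3} remains true with $\pi_jT_j$ in place of $T_j$.

Insert this in \eqref{eq:contr}. Choose $r_0$ small and $k\le C_B$ large, and apply Young's inequality to the last term. We obtain
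$$
\|v(\de)\|_Y^2\le(1-\eta/2)\,d_0^2+\kappa^2\sum_{j=0}^{k-1}\|\pi_jT_jv(t_j)\|^2,\qquad\kappa\le C_B .
$$
The map
$$
\ell(\phi)=\kappa\,\big(\pi_jT_jS(t_j)\phi\big)_{0\le j<k}
$$
takes values in a Euclidean space of real dimension $2k^2\le C_B$. By \eqref{eq:d2}, it is $C_B$-Lipschitz on $(Z,d)$. The numbers $r_0,k,\kappa$ do not depend on $Z$. Lemma \ref{le:cover} now shows that $(\ca,d)$ has dimension at most $C_B$. This completes the proof of Theorem \ref{theo:2}. \qed

\section{Attractors for the damped KP-II equation}\label{sec:kp2}

The proof of Theorem \ref{theo:4} follows the same plan. It is shorter, since \eqref{eq:kp2} is semilinear and differences can be measured in $L^2$. In this section, $\om(\zeta)=\xi^3-\mu^2/\xi$, and $U(t)$ has the symbol $e^{it\om}$. Constants may depend on $\ga$ and $f$. For functions on $\R^3$, we set $\sigma=\tau-\om(\zeta)$ and $\|u\|_{X^s}=\|(1+\sigma^2)^{s/2}\hat u\|_{L^2(\R^3)}$.

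\subsection{The flow of \eqref{eq:kp2}}
We use Hadac's form of the bilinear estimate, namely \cite[Theorem 4.1]{Ha} and the remark after it, with $\alpha=2$, $s=0$, $\varepsilon=1/16$. It provides spaces $X$ and $\tilde X$ with continuous embeddings
$$
X\subset X^{17/32}\subset C_b(\R,L^2),\qquad L^2(\R^3)\subset\tilde X\subset X^{-7/16},
$$
such that for $0<\de\le1$,
\begin{gather*}
\|\psi(t)U(t)\phi\|_X\lesssim\|\phi\|,\qquad\|\p_x(vw)\|_{\tilde X}\lesssim\|v\|_X\|w\|_X,\\
\Big\|\psi(t/\de)\int_0^tU(t-s)F(s)\,ds\Big\|_X\lesssim\de^{1/32}\|F\|_{\tilde X}.
\end{gather*}
Both spaces are built by sums and intersections of weighted $L^2$ spaces on the Fourier side. After an equivalent renorming, they are themselves such weighted $L^2$ spaces. In particular, they are Hilbert spaces, and the $\Pi_n$ are orthogonal projections on them which converge strongly to the identity.

Given $\rho>0$, these estimates show that for small $\de=\de(\rho)$ and $\|\phi\|\le\rho$, the map
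\begin{equation}\label{eq:fix}
u\mapsto\psi(t)U(t)\phi+\psi(t/\de)\int_0^tU(t-s)\Big(\psi(s)f-\ga u-\tfrac12\p_x(u^2)\Big)ds
\end{equation}
is a contraction on a closed ball of $X$ that does not depend on $\phi$. Its fixed point $\cf\phi$ solves \eqref{eq:kp2} on $[-\de,\de]$, and
\begin{equation}\label{eq:lip2}
\|\cf\phi_1-\cf\phi_2\|_X\lesssim\|\phi_1-\phi_2\| .
\end{equation}
As usual, the same estimates give uniqueness among the solutions which agree locally in time with elements of $X$.

The trilinear form
$$
T(b,v,w)=\int_{\R^3}b\,\p_x(vw)
$$
is bounded on $X^{7/16}\times X\times X$. Since $7/16<1/2$, multiplication by $\chi(t)=\mathbf 1_J(t)e^{2\ga t}$ is bounded on $X^{7/16}$ for every bounded interval $J$. Truncating by $\Pi_n$, integrating by parts in $x$ and passing to the limit, we find
$$
T(\chi u,u,u)=0,\qquad-2T(\chi v,a,v)=T(\chi a,v,v).
$$
Now differentiate $e^{2\ga t}\|\Pi_nu\|^2$ and let $n\to\infty$. By the first identity, \eqref{eq:M} holds for \eqref{eq:kp2}. So the solutions are global in both directions, and the flow $S(t)$ has an absorbing ball in $L^2$. In the same way, for $v=\cf\phi_1-\cf\phi_2$, $a=(\cf\phi_1+\cf\phi_2)/2$ and $J=[0,\de]$, the second identity gives
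\begin{equation}\label{eq:diff2}
e^{2\ga\de}\|v(\de)\|^2=\|v(0)\|^2+T(\chi a,v,v).
\end{equation}

\subsection{Compactness of the flux}
The following lemma takes the place of Proposition \ref{prop:flux}.

\begin{lemma}\label{le:comp}
For every $b\in X^{7/16}$, the bilinear form $T(b,\cdot,\cdot)$ is represented by a compact operator on $X$.
\end{lemma}

\begin{proof}
By density, we may assume that $\hat b$ is bounded and has compact support in $\{\xi\ne0\}$. We show that the form is then compact even on $X^{17/32}$. Let $z_j=(\tau_j,\xi_j,\mu_j)$ and $z=z_1+z_2=(\tau,\xi,\mu)$. After identifying $X^{17/32}$ with $L^2(\R^3)$, the form has a kernel bounded by
$$
C|\hat b(-z)|\,(1+|\sigma_1|)^{-1/2}(1+|\sigma_2|)^{-1/2}.
$$
By Schur's test, the part of the kernel with $\max(|\sigma_1|,|\sigma_2|)>L$ has operator norm $O(L^{-1/2})$. On the remaining part, $z$, $1/\xi$, $\sigma$, $\sigma_1$ and $\sigma_2$ are bounded. In the resonance identity
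$$
\sigma_1+\sigma_2-\sigma=3\xi\xi_1\xi_2+\frac{(\xi\mu_1-\mu\xi_1)^2}{\xi\xi_1\xi_2},
$$
the two terms on the right have the same sign, so each is bounded. The bound on the first shows that $\xi_1$ is bounded. The bound on their product then shows that $\mu_1$ is bounded. For fixed $\zeta_1$, the variable $\tau_1$ lies in an interval of length $2L$. Thus this part of the kernel is bounded and is supported in a set of finite measure, so it is Hilbert-Schmidt. Letting $L\to\infty$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{theo:4}}
Let $\phi_n\rightharpoonup\phi$ in $L^2$, and let $u$ be a weak limit in $X$ of a subsequence of $u_n=\cf\phi_n$. By Lemma \ref{le:comp}, $T(b,u_n,u_n)\to T(b,u,u)$ for every $b\in X^{7/16}$. Being bounded in $\tilde X$, the functions $\p_x(u_n^2)$ therefore converge weakly in $\tilde X$ to $\p_x(u^2)$. So $u$ is a fixed point of \eqref{eq:fix} in the same closed ball, that is, $u=\cf\phi$. Iterating in time, we see that $S(t)$ is weakly sequentially continuous for every real $t$. The first half of the argument in Section \ref{sec:ball}, which uses only this fact and \eqref{eq:M}, now gives asymptotic compactness in $L^2$. Hence there is a global attractor $\ca\subset L^2$.

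Fix $\de$ corresponding to a ball that contains $\ca$. As $\phi_1,\phi_2$ range over $\ca$, the functions $\chi a$ in \eqref{eq:diff2} range over a compact subset of $X^{7/16}$, by \eqref{eq:lip2}. By Lemma \ref{le:comp}, the forms $T(\chi a,\cdot,\cdot)$ then correspond to a norm compact family of compact operators. Let $\pi_n$ be any orthogonal projections in $X$ that converge strongly to the identity. It follows that
$$
|T(\chi a,v,v)-T(\chi a,\pi_nv,\pi_nv)|\le\varepsilon_n\|v\|_X^2,
$$
where $\varepsilon_n\to0$ independently of $\phi_1,\phi_2$. By \eqref{eq:lip2} and \eqref{eq:diff2}, for a sufficiently large $n$,
\begin{equation}\label{eq:contr2}
\|v(\de)\|^2\le e^{-\ga\de}\|v(0)\|^2+|T(\chi a,\pi_nv,\pi_nv)| .
\end{equation}

First take $\pi_n$ of finite rank. The last term in \eqref{eq:contr2} is at most $C^2\|\pi_nv\|_X^2$. So Lemma \ref{le:cover} applies to $S(\de)$, with the Lipschitz map $\ell=C\pi_n\cf$, and $\ca$ has finite fractal dimension.

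Next take $\pi_n=\Pi_n$. The last term in \eqref{eq:contr2} is then at most $C_n\sup_{[0,\de]}\|\Pi_nv\|^2$. Apply this on every interval $[t,t+\de]$ to $u(\cdot+h)-u$, where $u$ is a solution on $\ca$. By the equation, $\|\Pi_nu_t\|\le C_n$. Taking the supremum over $t$ as in Section \ref{sec:ut}, we obtain $\|u(t+h)-u(t)\|\le C|h|$. \qed

\end{document}
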